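\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{xspace}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\PCSF}{\ensuremath{\mathbf{PCSF}}\xspace}
\newcommand{\optlp}{\mathtt{opt}_{\mathrm{LP}}}
\newcommand{\tp}{{\scriptscriptstyle\top}}

\begin{document}

\title{A Counting Proof of the Integrality Gap Lower Bound\\ for the Prize-Collecting Steiner Forest LP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{prize-collecting Steiner forest} (\PCSF) problem asks for a forest that minimizes the cost of its edges plus the penalties of the terminal pairs that it leaves disconnected. K\"onemann, Olver, Pashkovich, Ravi, Swamy and Vygen proved that the cut relaxation of this problem has integrality gap at least $9/4$, even on planar graphs, and that no Lagrangian-multiplier-preserving (LMP) algorithm achieves a factor below $4$ relative to it. We give a short, elementary proof of both statements. We put explicit costs and penalties on a version of their graph, and bound the value of every forest by one edge count and one telescoping sum. No convex decomposition, LP duality or probability is needed. A second example, also explicit, shows that no constant LMP factor is possible relative to this relaxation: on $N$-node series-parallel graphs the factor must be $\Omega(\log N)$.
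\end{abstract}

\section{Introduction and Background}

An instance of the Steiner forest problem consists of an undirected graph $G=(V,E)$, edge costs $c_e\ge 0$, and terminal pairs $(s_1,t_1),\dots,(s_k,t_k)$, all of which have to be connected as cheaply as possible. In the \emph{prize-collecting} version (\PCSF), pair $i$ may instead be left disconnected at a penalty $\pi_i\ge 0$. For a forest $F$, write $c(F)$ for the cost of its edges and $\pi(F)$ for the total penalty of the pairs that it does not connect. The objective is to minimize $c(F)+\pi(F)$.

Let $\delta(S)$ be the set of edges leaving a node set $S$. The standard relaxation of \PCSF is
\begin{alignat}{2}
\min &\quad& c^\tp x+\pi^\tp z & \label{lp}\tag{PCSF-LP}\\
\text{s.t.} && x(\delta(S))+z_i &\ge 1 \qquad \forall i,\ \forall S\subseteq V \text{ with } |S\cap\{s_i,t_i\}|=1,\notag\\
&& x,z&\ge 0.\notag
\end{alignat}
We denote its optimal value by $\optlp$. Its \emph{integrality gap} is the supremum, over all instances, of $\min_F (c(F)+\pi(F))/\optlp$. For $\beta>0$, an algorithm is \emph{$\beta$-Lagrangian-multiplier preserving} ($\beta$-LMP) \emph{relative to} \eqref{lp} if on every instance it returns a forest $F$ with
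\[
c(F)+\beta\,\pi(F)\le\beta\cdot\optlp .
\]

For Steiner forest, the cut relaxation has integrality gap $2$~\cite{AKR,GW}. For prize-collecting Steiner tree, where all pairs share a node, Goemans and Williamson~\cite{GW} gave a $2$-LMP algorithm relative to the LP. For general \PCSF, a randomized form of the threshold rounding of Bienstock et al.~\cite{BGSW} bounds the gap by $1/(1-e^{-1/2})\approx 2.54$; see Hajiaghayi and Jain~\cite{HJ}. Ahmadi et al.~\cite{AGHJM} later obtained a $2$-approximation by comparing directly with the integer optimum. A comparison with $\optlp$ cannot give this factor, because of the following result of K\"onemann et al.

\begin{theorem}[\cite{KOPRSV}]\label{thm:main}
Already on planar instances, \eqref{lp} has integrality gap at least $9/4$. Moreover, if an algorithm is $\beta$-LMP relative to \eqref{lp}, then $\beta\ge 4$.
\end{theorem}

The proof in~\cite{KOPRSV}, the only one we know of, is indirect. It specifies a layered graph and a fractional point, but no costs or penalties. The decomposition theorem of Carr and Vempala~\cite{CV} turns a bound on the gap into a distribution over forests. The forests are normalized, and then a chain of nodes is chosen, one per layer. Each node must rarely be a leaf, and must often be used conditioned on its predecessor being cut off from the root. A recursion with error terms shows that the last node reaches the root too rarely. The LMP bound needs a second decomposition theorem, which is proved by LP duality.

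\paragraph{Our contributions.}
In Section~\ref{sec:gap} we prove Theorem~\ref{thm:main} directly, by writing down instances and counting the edges of a single forest. None of the steps just listed is needed, and the two statements follow from the same claim.

The layered graph and the fractional point are those of~\cite{KOPRSV}, up to the choice of base graph and parameters. So is the insight that a part of the graph that is cut off from the root must still buy edges for its own pairs. Our inequality~\eqref{eq:count} is a deterministic counterpart of their recursion. The simplification comes from two changes. First, we charge each node that reaches the root to the first edge of its path to the root. This works for every forest, so there is nothing to normalize and leaves need no separate treatment. Second, we scale the costs of the layers so that the edge saved by cutting off a node costs exactly as much as the edges wasted below that node. The terms that depend on the forest then cancel.

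K\"onemann et al.\ point out that no constant upper bound on the LMP factor is known~\cite[Section~2.3]{KOPRSV}. In Section~\ref{sec:log} we show that none exists. That section is not needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:log}
Let $h\ge1$ be an integer. If an algorithm is $\beta$-LMP relative to \eqref{lp} on series-parallel graphs with at most $4^h$ nodes, then $\beta\ge h/16$.
\end{theorem}

The proof uses diamond graphs. These are a familiar source of logarithmic lower bounds, for example for online Steiner tree~\cite{IW} and for the submodularity gap of Steiner tree~\cite{BBLM}. We are not aware of an earlier application to \eqref{lp}.

\section{The Integrality Gap for \PCSF}\label{sec:gap}

\subsection{The Instance}

Let $l$ be a positive multiple of $3$ and let $n\ge 6$ be even. For the integrality gap only $l=3$ is needed.

The \emph{prism} on $n$ nodes consists of two cycles of length $n/2$, with corresponding nodes joined by a matching. It is planar and has $3n/2$ edges. It is also $3$-edge-connected. Indeed, a cut that splits both cycles has at least four edges, a cut that splits exactly one has at least two cycle edges and a matching edge, and the cut between the two cycles has $n/2$ edges.

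Form $H$ from the prism by replacing every edge with $l/3$ internally disjoint paths of $n$ edges each. Call the $n$ nodes of the prism \emph{branch nodes}, and the internal nodes of the $ln/2$ paths \emph{ports}. Put
\[
\tau:=n(n-1),\qquad \rho:=l/2,\qquad m:=\rho\tau .
\]
Then $H$ has $m$ ports and $\frac{n}{n-1}m$ edges. A subgraph of $H$ that connects all branch nodes contains at least $n-1$ of the paths in full, so it has at least $\tau$ edges.

To build $G$, start with a single node $r$, which we regard as the port of level $0$. For $j=1,\dots,n$, attach a new copy of $H$ to every port of level $j-1$, by identifying that port with one branch node of the copy. The edges and ports of these new copies have \emph{level} $j$. Thus level $j\ge1$ has $m^j$ ports and $\frac{n}{n-1}m^j$ edges. The graph $H$ is planar and $2$-edge-connected, and gluing at single nodes preserves both properties, so $G$ has them too.

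Let $W:=\sum_{j=1}^n\rho^j$. The costs and penalties are as follows.
\begin{itemize}
\item Every edge of level $j$ costs $\tau^{-j}$.
\item Any two branch nodes of the same copy of $H$ form a \emph{local pair}, with penalty $W$.
\item The node $r$ and any port of level $n$ form a \emph{root pair}, with penalty $\tau^{-n}$.
\end{itemize}
The edges cost $\frac{n}{n-1}W$ in total, and the root pairs have total penalty $\rho^n$.

\subsection{Lower Bound on the Integrality Gap}

We first bound the value of an arbitrary forest.

\begin{claim}\label{cl:count}
Every forest $F$ in $G$ satisfies $c(F)+\pi(F)\ge W$.
\end{claim}

\begin{proof}
We may assume that $F$ connects all local pairs, since otherwise $\pi(F)\ge W$. Let $T$ be the component of $(V,F)$ containing $r$. Let $d_j$ be the number of level-$j$ ports outside $T$, so that $d_0=0$ and $\pi(F)=d_n/\tau^n$. We show that the number $f_j$ of level-$j$ edges in $F$ satisfies
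\begin{equation}\label{eq:count}
f_j\ \ge\ (m^j-d_j)+\tau\,d_{j-1}\qquad (j=1,\dots,n).
\end{equation}

\emph{Edges in $T$.} For each of the $m^j-d_j$ level-$j$ ports $v$ in $T$, take the first edge of the path from $v$ to $r$ in $T$. These edges are distinct. They have level $j$, because an edge of any other level at $v$ leads into the part of $G$ that $v$ separates from $r$.

\emph{Edges outside $T$.} For each of the $d_{j-1}$ level-$(j-1)$ ports $v$ outside $T$, consider the copy of $H$ attached to $v$. All its branch nodes are joined to $v$ by paths in $F$. These paths stay within the copy, because a walk that leaves the copy can return only through the node where it left. Together they therefore contain at least $\tau$ edges of the copy. None of these edges lies in $T$, as $v$ does not.

This proves~\eqref{eq:count}. Dividing by $\tau^j$ and summing over $j$ gives
\[
c(F)=\sum_{j=1}^n\frac{f_j}{\tau^j}
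\ \ge\ \sum_{j=1}^n\Bigl(\rho^j-\frac{d_j}{\tau^j}+\frac{d_{j-1}}{\tau^{j-1}}\Bigr)
= W-\frac{d_n}{\tau^n}=W-\pi(F).\qedhere
\]
\end{proof}

For the fractional solution, put $\gamma:=1-2/l$. Set $x_e:=1/l$ on all edges, $z_i:=0$ on local pairs, and $z_i:=\gamma$ on root pairs. A cut that separates a local pair separates the ends of at least three prism edges in that copy, so it has at least $l$ edges. A cut that separates a root pair has at least two edges. Hence $(x,z)$ is feasible for \eqref{lp}.

Since $\gamma W=(1-1/\rho)W=\rho^n-1$, we have
\[
c^\tp x=\frac{n}{n-1}\cdot\frac Wl
\qquad\text{and}\qquad
\pi^\tp z=\gamma\rho^n=\gamma^2W+\gamma .
\]
If $l$ is fixed and $n\to\infty$, then $W\to\infty$, and so
\begin{equation}\label{eq:limit}
\frac{c^\tp x}{W}\to\frac1l
\qquad\text{and}\qquad
\frac{\pi^\tp z}{W}\to\Bigl(1-\frac2l\Bigr)^2 .
\end{equation}
For $l=3$ this gives $\optlp\le(\frac13+\frac19+o(1))W=(\frac49+o(1))W$. Together with Claim~\ref{cl:count}, this proves the first statement of Theorem~\ref{thm:main}.

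\subsection{Lower Bound for Lagrangian-Multiplier Preserving Algorithms}

Let $(x,z)$ be feasible for \eqref{lp} on any instance with costs $c$ and penalties $\pi$. Run a $\beta$-LMP algorithm with the penalties replaced by $\pi/\beta$. (This standard rescaling also appears in the appendix of~\cite{KOPRSV}.) The point $(x,z)$ remains feasible and now has value $c^\tp x+\pi^\tp z/\beta$. So the algorithm returns a forest $F$ with
\begin{equation}\label{eq:lmp}
c(F)+\pi(F)\ \le\ \beta\,c^\tp x+\pi^\tp z .
\end{equation}

On our instance the left-hand side is at least $W$, by Claim~\ref{cl:count}. Divide by $W$ and let $n\to\infty$. By~\eqref{eq:limit},
\[
1\le\frac\beta l+\Bigl(1-\frac2l\Bigr)^2,\qquad\text{that is,}\qquad \beta\ge4-\frac4l .
\]
As $l$ can be arbitrarily large, $\beta\ge4$. This completes the proof of Theorem~\ref{thm:main}, with planar instances for both statements.

\section{A Logarithmic Lower Bound for LMP Algorithms}\label{sec:log}

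We now prove Theorem~\ref{thm:log}. Let $D_0$ be a single edge, and form $D_j$ from $D_{j-1}$ by replacing every edge with two internally disjoint paths of two edges each. Let $L_j$ be the set of the $4^j/2$ nodes created in step $j$. Our graph is $D_h$. It is series-parallel and has $4^h$ edges and $(2\cdot4^h+4)/3\le4^h$ nodes.

Every edge costs $2^{-h}$. For $j=1,\dots,h$, any two nodes of $L_j$ form a terminal pair with penalty $8^{-j}$. Let $\Pi$ be the sum of all penalties.

Two nodes of $L_j$ are connected but not adjacent in $D_j$. Each later step doubles the number of edges on a shortest path between them. It also turns any family of edge-disjoint paths between them into one that is twice as large. In $D_h$, the two nodes are therefore at distance at least $2\cdot2^{-j}$ with respect to $c$, and they are joined by $2^{h-j}$ edge-disjoint paths.

The next claim says that the empty forest is optimal.

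\begin{claim}\label{cl:diamond}
Every forest $F$ in $D_h$ satisfies $c(F)+\pi(F)\ge\Pi$.
\end{claim}

\begin{proof}
It suffices to show that a tree $T$ of cost $t>0$ connects pairs of total penalty at most $t$, and then to sum over the components of $F$.

Suppose that $T$ contains exactly $a\ge2$ nodes of $L_j$. Traversing every edge of $T$ twice gives a closed walk of cost $2t$ through these nodes. By the distance bound, $2t\ge a\cdot2\cdot2^{-j}$. Hence $a\le\min\{2^jt,\,4^j/2\}$, and the pairs in $L_j$ that $T$ connects have total penalty at most
\[
8^{-j}\cdot\frac{a^2}{2}\ \le\ \frac t4\cdot\min\Bigl\{\frac{t}{2^{j-1}},\ \frac{2^{j-1}}{t}\Bigr\}.
\]
If $T$ contains fewer than two nodes of $L_j$, it connects no such pair. Summed over all $j$ with $2^{j-1}\ge t$, the minima on the right total at most $1+\frac12+\frac14+\dots=2$. The same holds for the remaining $j$. So the total penalty is at most $\frac t4\cdot4=t$.
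\end{proof}

Set $x_e:=2^{-h}$ on all edges and $z_i:=1-2^{-j}$ on the pairs in $L_j$. The edge-disjoint paths show that $(x,z)$ is feasible for \eqref{lp}. The set $L_j$ contains $\binom{|L_j|}{2}\ge|L_j|^2/4=16^{j-1}$ pairs, so
\[
c^\tp x=1\qquad\text{and}\qquad
\pi^\tp z\ \le\ \Pi-\sum_{j=1}^h16^{j-1}\cdot8^{-j}\cdot2^{-j}=\Pi-\frac h{16}.
\]
Claim~\ref{cl:diamond} and~\eqref{eq:lmp} now give $\Pi\le\beta+\Pi-h/16$. Thus $\beta\ge h/16$, which proves Theorem~\ref{thm:log}.

\end{document}
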